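\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
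\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Torsion in tensor powers]
{Torsion in tensor powers over smooth extensions\\ of singular curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vasconcelos asked whether every local domain has an exponent $n$ such that the $n$th tensor power of each non-free finitely generated module has torsion. We prove that the answer is yes, for all large $n$, when the domain is essentially smooth over an excellent domain of dimension at most two. Such rings have arbitrary dimension and need not be Gorenstein, Cohen--Macaulay or normal. Over a one-dimensional base, every $n\ge d(\mu^2+1)$ works, where $d$ is the dimension and $\mu$ the multiplicity. The proof combines rigidity of Koszul homology along the relative diagonal with a count of ranks in tensor powers of a minimal complex.
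\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite[Theorem 3.2]{Au} showed in 1961 that a single tensor power detects freeness: if $R$ is an unramified regular local ring of dimension $d\ge1$ and $M$ is a finitely generated $R$-module with $\otimes_R^dM$ torsion-free, then $M$ is free. Lichtenbaum \cite[Corollary 3]{Li} proved the same for all regular local rings. The argument depends on rigidity of Tor, and it can be adapted to hypersurfaces over which enough rigidity survives; see \cite{Da,HW}. For singular rings in general the exponent $d$ is too small, as an example of Huneke and Wiegand \cite[4.7]{HW} shows. Over any local domain, a non-free module $M$ has torsion in $\otimes^n_RM$ once $n>\rank M$, by a theorem of Celikbas, Iyengar, Piepmeyer and Wiegand \cite[Theorem 2.10]{CIPW}. The problem is to find an exponent that does not depend on the module.

\begin{question}[Vasconcelos {\cite[\S8]{Va}}; in this form, {\cite[Question 2.12]{CIPW}}]\label{question}
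Given a local domain $R$, does there exist an integer $b$ such that a finitely generated $R$-module $M$ is free whenever $\otimes_R^nM$ is torsion-free for some $n\ge b$?
\end{question}

An affirmative answer is recorded as a conjecture in \cite[Conjecture 2.1]{AM}. That paper and \cite{As} treat some modules of finite projective dimension. We answer the question, with no hypothesis on the module, for a class of singular rings of arbitrary dimension.

\begin{theorem}\label{intro:main}
Question \ref{question} has an affirmative answer for a local domain $R$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $R$ is essentially smooth over an excellent domain of dimension at most two.
\item $R$ is excellent, contains $\QQ$, and $\wh R\cong S[\![z_1,\dots,z_s]\!]$ with $\dim S\le2$.
\item $R$ is essentially smooth over a one-dimensional domain.
\end{enumerate}
In case {\rm(iii)} one can take $b=d(\mu^2+1)$, where $d=\dim R\ge1$ and $\mu$ is the multiplicity of $R$.
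\end{theorem}

See Theorem \ref{thm:uniform} and Corollary \ref{cor:curves}. The theorem applies, for instance, to the local rings of the product of any complex curve or surface with a smooth variety. The bound has to grow with the multiplicity; see Example \ref{ex:lower}. We do not settle Question \ref{question} for all local domains. In particular, our method does not reach isolated singularities of dimension three or more.

Theorem \ref{intro:main} is deduced from our main result, Theorem \ref{thm:main}, which concerns modules that are locally free on the punctured spectrum. There the base may have larger dimension and need not be reduced. For Cohen--Macaulay rings it gives the following statement; see Corollary \ref{cor:CM}.

\begin{theorem}\label{intro:CM}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$ and multiplicity $\mu$ whose completion is a power series ring in $s\ge\max\{1,(d-1)/2\}$ variables over some local ring. Let $M$ be a finitely generated module that is locally free of constant rank on the punctured spectrum. If $\otimes^n_RM$ has positive depth for some $n\ge d(\mu^2+1)$, then $M$ is free.
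\end{theorem}

The first step of the proof is reduction to the diagonal, combined with rigidity of Koszul homology. This technique is due to Auslander \cite{Au}, and we use it in the form given by Huneke and Wiegand \cite{HW} and by Avramov and Iyengar \cite{AI}. For a ring that is smooth over a field it yields Tor-independence. For $R=S[\![z_1,\dots,z_s]\!]$ with $S$ singular, we extract a weaker conclusion: the $n$th tensor power of a certain complex of free $S$-modules has $s+1$ consecutive vanishing local cohomology modules (Lemma \ref{lem:gap}). The modules in this complex have infinite rank. However, after passing to a quotient of $S$ of dimension at most one and completing, we can split off a minimal complex $Q$ of finitely generated free modules for which $\rank Q_0/\rank Q_1$ is bounded in terms of the ring alone (Lemma \ref{lem:split}). The ranks in a high tensor power of $Q$ then grow too fast for its homology to vanish (Lemma \ref{lem:growth}).

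A few primes of height one and two have no smooth direction available. The Appendix handles them by computing lengths.

\section{Preliminaries}

Rings are commutative and noetherian. For a module $M$ over a local ring we write $\nu(M)$ for its minimal number of generators and $\ell(M)$ for its length. The multiplicity of a local ring $R$ is $\mu(R)$. Complexes are indexed homologically and are zero in negative degrees. A complex of free modules over a local ring is \emph{minimal} if its differential vanishes modulo the maximal ideal.

\begin{chunk}\textbf{Flat extensions.}\label{ch:flat}
Let $R\to R'$ be a flat local homomorphism with artinian closed fiber, let $M$ be a finitely generated $R$-module, and put $M'=M\otimes_RR'$. Then $M$ is free if and only if $M'$ is free, and $\otimes^n_RM$ and $\otimes^n_{R'}M'$ have the same depth. If $M$ is locally free of constant rank on the punctured spectrum, then so is $M'$.
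\end{chunk}

\begin{chunk}\textbf{Numbers of generators.}\label{ch:gens}
For a local ring $(T,\fn)$ of dimension at most one, set
\[
c(T)=\begin{cases}\ell(T)&\text{if }\dim T=0,\\ \ell(\HH^0_\fn(T))+\mu(T)&\text{if }\dim T=1.\end{cases}
\]
Every ideal of $T$ is generated by $c(T)$ elements. Indeed, for one-dimensional Cohen--Macaulay rings this is \cite[Chapter 3, Theorem 1.1]{Sa}, and the general case follows by passing to $T/\HH^0_\fn(T)$. Filtering by cyclic modules, we get
\begin{equation}\label{eq:gens}
\nu(N')\le c(T)\,\nu(N)\quad\text{for finitely generated $T$-modules }N'\subseteq N.
\end{equation}
If $T\to T'$ is flat and local and $\fn T'$ is the maximal ideal of $T'$, then $c(T')=c(T)$.
\end{chunk}

\begin{chunk}\textbf{Koszul rigidity} (Huneke and Wiegand; see \cite[2.8]{AI})\textbf{.}\label{ch:koszul}
Let $W$ be a nonzero finitely generated module over a local ring, and let $\ul y$ be a sequence in the maximal ideal. If the Koszul homology module $\HH_1(\ul y;W)$ has finite length and $W/\ul yW$ has positive depth, then $\HH_1(\ul y;W)=0$. Hence $\ul y$ is $W$-regular.
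\end{chunk}

\begin{chunk}\textbf{Local cohomology of complexes.}\label{ch:lc}
Let $C$ be a complex over a local ring $(T,\fn,k)$. We use the following standard facts.
\begin{enumerate}[\rm(i)]
\item Suppose that $\HH_i(C)$ has support of dimension at most $t$ for every $i\ge1$. Then $\HH^j_\fn(C)\to \HH^j_\fn(\HH_0(C))$ is injective for $j\ge t$. If $t=0$, then $\HH_\fn^{-i}(C)\cong \HH_i(C)$ for $i\ge1$.
\item A morphism of complexes of flat modules that is an isomorphism modulo $\fn$ induces isomorphisms on local cohomology.
\item Suppose $C$ consists of flat modules and $x\in\fn$ is a non-zerodivisor. If $\HH^j_\fn(C)=0=\HH^{j+1}_\fn(C)$, then $\HH^j_\fn(C/xC)=0$.
\end{enumerate}
For (i), apply Grothendieck's vanishing theorem to the spectral sequence with terms $\HH^p_\fn(\HH_i(C))$ converging to $\HH^{p-i}_\fn(C)$. For (ii), the mapping cone becomes acyclic on tensoring with $k$, hence on tensoring with the Koszul complex on generators of any $\fn$-primary ideal, and local cohomology is a direct limit of Koszul cohomology. Part (iii) comes from the long exact sequence.
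\end{chunk}

\begin{chunk}\textbf{Completed free modules.}\label{ch:complete}
Let $(T,\fn)$ be a complete local ring. The $\fn$-adic completion of the free module on a set $\Lambda$ is flat. It consists of the families $(a_\lambda)_{\lambda\in\Lambda}$ in $T$ that \emph{tend to zero}, meaning that for each $h$ all but finitely many $a_\lambda$ lie in $\fn^h$. If a map of free modules is bijective modulo $\fn$, then it is bijective modulo each $\fn^h$, so its completion is bijective.
\end{chunk}

\section{Main theorem}

We first prove two lemmas about complexes, and then apply them to modules over a power series ring.

\subsection*{\em Minimal complexes}

\begin{lemma}\label{lem:growth}
Let $T$ be a local ring of dimension at most one, and put $c=c(T)$. Let $Q$ be a minimal complex of finitely generated free $T$-modules with
\[
0<\rank Q_0\le c\rank Q_1 .
\]
If $i\ge1$ and $n\ge i(c^2+1)$, then $\HH_i(\otimes^n_TQ)\ne0$.
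\end{lemma}

\begin{proof}
Put $q_j=\rank Q_j$, $\beta_j=\rank(\otimes^n_TQ)_j$ and $\gamma=\rank(\otimes_T^{n-1}Q)_{i-1}$. Since $q_0$ and $q_1$ are positive and $n\ge i$, we have $\beta_{i-1}>0$.

A homogeneous basis of $Q$ gives a basis of $\otimes^n_TQ$ consisting of $n$-fold tensors. A basis tensor of degree $i$ has at most $i$ factors of degree one. A basis tensor of degree $i-1$ has at least $n-i+1$ factors of degree zero. Counting basis tensors with one such factor marked, we find
\[
nq_1\gamma\le i\beta_i\qquad\text{and}\qquad nq_0\gamma\ge(n-i+1)\beta_{i-1}.
\]
Therefore
\[
\beta_i\ge\frac{n-i+1}{ic}\,\beta_{i-1}>c\beta_{i-1}.
\]
Suppose $\HH_i(\otimes^n_TQ)=0$. Then the cokernel of $\partial_{i+1}$ embeds in a free module of rank $\beta_{i-1}$. This cokernel needs $\beta_i$ generators, because $\otimes^n_TQ$ is minimal. Now \eqref{eq:gens} gives $\beta_i\le c\beta_{i-1}$, a contradiction.
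\end{proof}

\begin{lemma}\label{lem:split}
Let $(T,\fn,k)$ be a complete local ring, and let $P$ be a complex of free $T$-modules, with degreewise completion $\wh P$. Assume that $\HH_j(P\otimes_Tk)$ is finite dimensional for $j\ge1$ and infinite dimensional for $j=0$. Then there is a minimal complex $Q$ of finitely generated free $T$-modules with the following properties.
\begin{enumerate}[\rm(i)]
\item $Q\oplus T$ is a direct summand of $\wh P$, where $T$ is placed in degree zero.
\item $\rank Q_j=\dim_k\HH_j(P\otimes_Tk)$ for all $j\ge1$.
\item If $\dim T\le1$, then $\rank Q_0\le c(T)\rank Q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$ choose a subset $U_j$ of $P_j$ lifting a basis of a complement to the cycles in $P_j\otimes_Tk$. Choose also a subset $V_j$ lifting cycles that represent a basis of $\HH_j(P\otimes_Tk)$. Then $\partial U_{j+1}\cup V_j\cup U_j$ lifts a basis of $P_j\otimes_Tk$. By (\ref{ch:complete}), $\wh P_j$ is the completed free module on this set. The sets $U_j$ and $\partial U_j$ thus span a contractible subcomplex of $\wh P$, made of completed free modules, which is a direct summand in each degree. Such a subcomplex splits off, so the quotient complex $G$ is a direct summand of $\wh P$. The module $G_j$ is the completed free module on $V_j$, and the differential of $G$ vanishes modulo $\fn$. In particular, $G_j$ is free of finite rank for $j\ge1$.

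The map $\partial\colon G_1\to G_0$ is given by a family of linear forms $f_\lambda\in G_1^*$, indexed by $\lambda\in V_0$, that tends to zero. Let $L\subseteq G_1^*$ be the submodule they generate, and choose $\lambda_1,\dots,\lambda_q$ so that $f_{\lambda_1},\dots,f_{\lambda_q}$ generate $L$ minimally. By the Artin--Rees lemma, the $f_\lambda$ also tend to zero in the $\fn$-adic topology of $L$. Hence we can write
\[
f_\lambda=\sum_{u=1}^q a_{\lambda u}f_{\lambda_u},
\]
where each family $e_u=(a_{\lambda u})_{\lambda}$ tends to zero and $(a_{\lambda_vu})_{v,u}$ is the identity matrix. The elements $e_1,\dots,e_q$ of $G_0$ span a free module $Q_0$, and $G_0$ is the direct sum of $Q_0$ and the completed free module on $V_0\setminus\{\lambda_1,\dots,\lambda_q\}$. The latter has $T$ as a direct summand, since $V_0$ is infinite.

For $g\in G_1$ we have $\partial g=\sum_u f_{\lambda_u}(g)e_u\in \fn Q_0$. Setting $Q_j=G_j$ for $j\ge1$ therefore defines a minimal complex satisfying (i) and (ii). Since $q=\nu(L)$, part (iii) follows from \eqref{eq:gens}.
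\end{proof}

\subsection*{\em Power series rings}

\begin{notation}\label{not:P}
Let $(S,\fn,k)$ be a complete local ring, let $s\ge1$, and put $R=S[\![\ul z]\!]$, where $\ul z=z_1,\dots,z_s$. Let $\fm$ be the maximal ideal of $R$. Let $M$ be a finitely generated $R$-module that is locally free of constant positive rank on the punctured spectrum, and let $F$ be its minimal free resolution. The module $\HH^s_{(\ul z)}(R)$ is free over $S$ on the monomials in $\ul z$ with all exponents negative. Hence
\[
P=F\otimes_R\HH^s_{(\ul z)}(R)
\]
is a complex of free $S$-modules.
\end{notation}

\begin{lemma}\label{lem:P}
In the setting of {\rm(\ref{not:P})}, the following hold.
\begin{enumerate}[\rm(i)]
\item There is an integer $h$ such that, for each $a\in\fn^h$, multiplication by $a$ on $P$ is homotopic to a morphism that factors through a complex concentrated in degree zero.
\item $\HH_j(P\otimes_Sk)$ is finite dimensional for $j\ge1$ and infinite dimensional for $j=0$.
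\item If $M$ is not free, then $\HH_j(P\otimes_Sk)\ne0$ for some $j$ with $1\le j\le s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the kernel of $F_0\to M$. The module $\Ext^1_R(M,\Omega)$ has finite length, so some power $\fm^h$ kills it. For $a\in\fm^h$, multiplication by $a$ on $M$ then factors through $F_0\to M$. Thus multiplication by $a$ on $F$ is homotopic to the composition $F\to M\to F_0\to F$. Tensoring with $\HH^s_{(\ul z)}(R)$ gives (i).

Put $A=k[\![\ul z]\!]$ and $F^\vee=\Hom_R(F,A)$. Since $\HH^s_{(\ul z)}(R)\otimes_Sk$ is the injective hull of $k$ over $A$, the module $\HH_j(P\otimes_Sk)$ is the Matlis dual of $\HH^j(F^\vee)$. For $j\ge1$ the latter is killed by $\fm^h$, by the homotopies above, so it has finite length. On the other hand, $M/\fn M$ has positive rank over $A$. Hence $\HH^0(F^\vee)=\Hom_A(M/\fn M,A)$ is nonzero and torsion-free, so it has infinite length. This proves (ii).

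Suppose $\HH^j(F^\vee)=0$ for $1\le j\le s+1$. Then
\[
F_0^\vee\to F_1^\vee\to\cdots\to F_{s+2}^\vee
\]
is part of a minimal free resolution over $A$ of the cokernel of the last map. In this resolution $F_1^\vee$ has homological degree $s+1$. As $A$ is regular of dimension $s$, we get $F_1=0$, so $M$ is free. This proves (iii).
\end{proof}

The next lemma is where the depth of the tensor power enters.

\begin{lemma}\label{lem:gap}
In the setting of {\rm(\ref{not:P})}, assume that $n\ge2$ and that $\otimes^n_RM$ has positive depth. Then
\[
\HH^{-i}_\fn(\otimes^n_SP)=0\quad\text{for } s\le i\le 2s.
\]
\end{lemma}

\begin{proof}
Take $n$ copies $\ul z^{(1)},\dots,\ul z^{(n)}$ of the variables $\ul z$, and let $(B,\fM)$ be the local ring $S[\![\ul z^{(1)},\dots,\ul z^{(n)}]\!]$. For $1\le u\le n$, let $M^{(u)}$ and $F^{(u)}$ be obtained from $M$ and $F$ by base change along the flat map $R\to B$ that sends $\ul z$ to $\ul z^{(u)}$. Then $F^{(u)}$ is a free resolution of $M^{(u)}$, and $M^{(u)}$ is free at each prime that does not contain $\fa_u=(\fn,\ul z^{(u)})B$. Set
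\[
W=M^{(1)}\otimes_B\cdots\otimes_BM^{(n)}\qquad\text{and}\qquad C=F^{(1)}\otimes_B\cdots\otimes_BF^{(n)},
\]
so that $\HH_0(C)=W$.

Let $\ul y$ be the sequence of the $(n-1)s$ differences $z_v^{(u)}-z_v^{(1)}$ with $u\ge2$. It is $B$-regular, $B/(\ul y)=R$, and $W/\ul yW=\otimes^n_RM$. A prime that contains $\ul y$ and some $\fa_u$ equals $\fM$. Thus $W$ is free at every other prime containing $\ul y$, and $\HH_1(\ul y;W)$ has finite length. By (\ref{ch:koszul}) the sequence $\ul y$ is $W$-regular, whence
\begin{equation}\label{eq:depthW}
\depth_BW\ge(n-1)s+1.
\end{equation}

Localize $C$ at a prime that contains at most one of the ideals $\fa_u$. All but at most one of the factors $F^{(u)}$ become homotopy equivalent to free modules, so the localized complex has no homology in positive degrees. Hence, for $i\ge1$, the support of $\HH_i(C)$ lies in the union of the closed sets $V(\fa_u+\fa_v)$ with $u\ne v$. Each of these has dimension $(n-2)s$. From (\ref{ch:lc})(i) and \eqref{eq:depthW} we obtain
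\begin{equation}\label{eq:vanC}
\HH^j_\fM(C)=0\quad\text{for }(n-2)s\le j\le(n-1)s.
\end{equation}

Let $I\subseteq B$ be the ideal generated by all $ns$ variables. The only nonzero local cohomology module of $B$ with support in $I$ is $\HH^{ns}_I(B)$. Comparing monomial bases, we see that $\HH^{ns}_I(B)\cong\otimes^n_S\HH^s_{(\ul z)}(R)$, and hence that $C\otimes_B\HH^{ns}_I(B)\cong\otimes^n_SP$. Since $\fM=\fn B+I$, it follows that
\[
\HH^j_\fM(C)\cong \HH^{j-ns}_\fn(\otimes^n_SP)\quad\text{for all }j.
\]
Together with \eqref{eq:vanC}, this proves the lemma.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $R$ be a local ring with $\wh R\cong S[\![z_1,\dots,z_s]\!]$, where $s\ge1$, and let $M$ be a finitely generated $R$-module. Suppose that:
\begin{enumerate}[\rm(i)]
\item there is an $S$-regular sequence $\ul x=x_1,\dots,x_m$, with $0\le m\le s$, such that $T=S/(\ul x)$ has dimension at most one;
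\item $M$ is locally free of constant rank on the punctured spectrum of $R$;
\item $\otimes^n_RM$ has positive depth for some $n\ge(s+m)(c(T)^2+1)$.
\end{enumerate}
Then $M$ is free.
\end{theorem}

\begin{proof}
By (\ref{ch:flat}) we may assume that $R$ is complete. If the rank in (ii) is zero, then $\otimes^n_RM$ has finite length, and (iii) forces $M=0$. So we may adopt the notation of (\ref{not:P}). Suppose $M$ is not free, and let $t$ be the least positive integer with $\HH_t(P\otimes_Sk)\ne0$. Lemma \ref{lem:P}(iii) gives $t\le s+1$.

For $0\le l\le m$ put $S_l=S/(x_1,\dots,x_l)$ and $P^{(l)}=P\otimes_SS_l$. By Lemma \ref{lem:P}(ii), we may apply Lemma \ref{lem:split} to $P^{(l)}$ over $S_l$. Let $Q^{(l)}$ be the resulting minimal complex.

\smallskip
\noindent{\sc Claim:} $\HH_i(\otimes^j_{S_l}Q^{(l)})=0$ whenever $1\le j\le n$ and $s+l\le i\le2s$.
\smallskip

Fix such an $i$. Lemma \ref{lem:gap} and repeated use of (\ref{ch:lc})(iii) show that $\HH^{-i}_\fn$ vanishes on $\otimes^n_{S_l}P^{(l)}$. By (\ref{ch:lc})(ii), it also vanishes on the $n$th tensor power of the completion of $P^{(l)}$. That tensor power has $\otimes^n_{S_l}(Q^{(l)}\oplus S_l)$ as a direct summand, and hence also $\otimes^j_{S_l}Q^{(l)}$. Therefore
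\[
\HH^{-i}_\fn(\otimes^j_{S_l}Q^{(l)})=0.
\]
The property in Lemma \ref{lem:P}(i) survives base change, completion, and passage to direct summands, so $Q^{(l)}$ has it. Hence, for each $a\in\fn^h$, the element $a^j$ kills the homology of $\otimes^j_{S_l}Q^{(l)}$ in positive degrees. These homology modules thus have finite length, and the claim follows from (\ref{ch:lc})(i).

\smallskip
Suppose first that $t\ge2$, and put $Q=Q^{(0)}$. Then $Q_1=\dots=Q_{t-1}=0$, so the part $Q'$ of $Q$ in degrees at least $t$ is a direct summand. Since $t\le s+1$, there is a positive integer $j$ with $s\le jt\le2s$, and then $j\le s\le n$. The minimal complex $\otimes^j_SQ'$ has its first nonzero term in degree $jt$, so it has nonzero homology in that degree, by Nakayama's lemma. This contradicts the claim for $l=0$.

Now suppose that $t=1$, and put $Q=Q^{(m)}$ and $i=s+m$. Then $Q_1\ne0$ and $i\le2s$. If $Q_0=0$, then $\HH_i(\otimes^i_TQ)\ne0$, again by Nakayama's lemma. If $Q_0\ne0$, then Lemmas \ref{lem:split}(iii) and \ref{lem:growth} give $\HH_i(\otimes^n_TQ)\ne0$. Either conclusion contradicts the claim for $l=m$.
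\end{proof}

\begin{corollary}\label{cor:CM}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$ and multiplicity $\mu$, with $\wh R\cong S[\![z_1,\dots,z_s]\!]$ and $s\ge\max\{1,(d-1)/2\}$. Let $M$ be a finitely generated $R$-module, locally free of constant rank on the punctured spectrum. If $\otimes^n_RM$ has positive depth for some $n\ge d(\mu^2+1)$, then $M$ is free.
\end{corollary}

\begin{proof}
By (\ref{ch:flat}) we may assume that $R$ is complete with infinite residue field. The ring $S$ is Cohen--Macaulay of dimension $d-s$ and multiplicity $\mu$. Put $m=\max\{0,d-s-1\}$. Then $m\le s$ and $s+m\le d$. Let $\ul x$ consist of $m$ members of a system of parameters that generates a reduction of the maximal ideal of $S$. Then $c(S/(\ul x))=\mu$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Uniform bounds}

To treat arbitrary modules, we localize at a minimal prime of the non-free locus. The following lemma puts the localized ring in the form required by Theorem \ref{thm:main}. Recall that a homomorphism is \emph{regular} if it is flat with geometrically regular fibers.

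\begin{lemma}\label{lem:localize}
Let $(A,\fq)\to B$ be a local homomorphism. Assume that it is essentially smooth, or that it is regular and $A$ contains $\QQ$. Put $s=\dim B/\fq B$. Then there are flat local homomorphisms
\[
A\to A'\qquad\text{and}\qquad B\to A'[\![z_1,\dots,z_s]\!]
\]
such that $A'$ is complete with maximal ideal $\fq A'$ and the second map has artinian closed fiber.
\end{lemma}

\begin{proof}
Let $k\subseteq L$ be the residue fields of $A$ and $B$.

In the first case, $B$ is a localization of an \'etale algebra over a polynomial ring $A[u_1,\dots,u_N]$. Number the variables so that the images of $u_1,\dots,u_t$ form a transcendence basis of $L$ over $k$. Replacing $A$ by the localization of $A[u_1,\dots,u_t]$ at the extension of $\fq$, we may assume that $L$ is finite over $k$. The relative dimension of $B$ over $A$ is then $s$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat local map $A\to A'$ such that $A'$ is complete with maximal ideal $\fq A'$ and residue field $L$. The ring $B\otimes_AA'$ is essentially smooth over $A'$. Its completion at the kernel of the natural map onto $L$ is therefore $A'[\![z_1,\dots,z_s]\!]$. This ring is flat over $B$ and has the same dimension as $B$.

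In the second case, choose a coefficient field $k$ of $\wh A$ and extend it to a coefficient field $L$ of $\wh B$. This is possible in characteristic zero; see \cite[\S28]{Ma}. Let $A'$ be the completed tensor product $\wh A\,\wh\otimes_kL$. Lifting a regular system of parameters of $B/\fq B$ gives a surjection $A'[\![z_1,\dots,z_s]\!]\to\wh B$ that is bijective modulo $\fq$. Since $\wh B$ is flat over $A$, the kernel $J$ satisfies $J=\fq J$. Hence $J=0$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Let $R$ be an excellent local domain. Suppose there are local homomorphisms $R\to R'\leftarrow S$ such that:
\begin{enumerate}[\rm(i)]
\item $R\to R'$ is flat;
\item $(S,\fn)$ is excellent and reduced, and $\dim S\le2$;
\item $S\to R'$ is essentially smooth, or it is regular and $S$ contains $\QQ$.
\end{enumerate}
Then there is an integer $b$ such that $\otimes^n_RM$ has nonzero torsion for every non-free finitely generated $R$-module $M$ and every $n\ge b$.
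\end{theorem}

\begin{proof}
We first define $b$. An excellent reduced ring is regular at all but finitely many primes of height at most one. Hence there is an integer $c$ that bounds $c(S_\fq)$ and $\mu(R_\fp)$ for all primes $\fq$ of $S$ and $\fp$ of $R$ of height at most one. If $\dim S=2$, fix a non-zerodivisor $x\in\fn$ and require also that $c\ge c(S/(x))$. The ring $R'/\fn R'$ is regular and local, so $\fn R'$ is prime. Let $\fp_0$ be its contraction to $R$. Choose
\[
b\ge(\dim R+1)(c^2+1).
\]
If $\fp_0$ has height two, require also that $b$ be at least the bound that Proposition \ref{prop:two} gives for $R_{\fp_0}$.

Suppose that $M$ is not free and that $\otimes^n_RM$ is torsion-free for some $n\ge b$. Let $\fp$ be minimal among the primes at which $M$ is not free. Then $\fp\ne0$, the module $M_\fp$ is locally free of constant rank on the punctured spectrum of $R_\fp$, and its $n$th tensor power has positive depth. Choose a prime $\fp'$ of $R'$ minimal over $\fp R'$, and let $\fq$ be its contraction to $S$. The map $R_\fp\to R'_{\fp'}$ is flat and local with artinian closed fiber. With $s=\dim R'_{\fp'}/\fq R'_{\fp'}$, we have
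\[
\height\fp=\height\fp'=\height\fq+s.
\]

Assume $s\ge1$. Lemma \ref{lem:localize}, applied to $S_\fq\to R'_{\fp'}$, gives a flat local map $R_\fp\to A'[\![z_1,\dots,z_s]\!]$ with artinian closed fiber. If $\height\fq\le1$, put $m=0$ and $T=A'$. Otherwise $\fq=\fn$, and we put $m=1$ and $T=A'/(x)$. In both cases $m\le s$, and $c(T)\le c$ by (\ref{ch:gens}). Theorem \ref{thm:main} and (\ref{ch:flat}) now show that $M_\fp$ is free, a contradiction.

Assume $s=0$. If $\fp$ has height one, then $M_\fp$ is free by Proposition \ref{prop:one}. Otherwise $\fp$ has height two and $\fq=\fn$. Then $\fp'=\fn R'$ and $\fp=\fp_0$, so $M_\fp$ is free by Proposition \ref{prop:two}. Again we have a contradiction.
\end{proof}

Part (i) of Theorem \ref{intro:main} follows on taking $R'=R$ and localizing the base. For part (ii), take $R'=\wh R$. This ring is reduced because $R$ is excellent, so $S$ is reduced, and the map $S\to S[\![\ul z]\!]$ is regular because $S$ is complete. Here is part (iii).

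\begin{corollary}\label{cor:curves}
Let $R$ be a local domain of dimension $d\ge1$ and multiplicity $\mu$ that is essentially smooth over a one-dimensional domain. Let $M$ be a finitely generated $R$-module. If $\otimes^n_RM$ is torsion-free for some $n\ge d(\mu^2+1)$, then $M$ is free.
\end{corollary}

\begin{proof}
Localize the base ring $S$ so that $S\to R$ is local. Since this map is flat with regular closed fiber, $\mu(S)=\mu$. Hence $c(S_\fq)\le\mu$ for every prime $\fq$ of $S$. Now repeat the preceding proof with $R'=R$. If $s\ge1$, then Theorem \ref{thm:main} applies with $m=0$ and $s\le d$. If $s=0$, then $R_\fp$ is one-dimensional of multiplicity $\mu$, and Proposition \ref{prop:one} applies. Excellence is not needed in either case.
\end{proof}

The exponent in Corollary \ref{cor:curves} cannot be bounded in terms of $d$ alone.

\begin{example}\label{ex:lower}
Let $K/k$ be a Galois extension of degree $\mu\ge2$, and put $S=k+tK[\![t]\!]$. This is a one-dimensional local domain of multiplicity $\mu$. We have
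\[
S\otimes_kK\cong S':=K[\![x_1,\dots,x_\mu]\!]/(x_ix_j: i\ne j),
\]
and the Galois group permutes the $x_i$. It therefore acts semilinearly on $\bigoplus_iS'/(x_i)$. By Galois descent, this module is $N\otimes_kK$ for some $S$-module $N$, and $N$ is not free. For $n<\mu$, the $n$th tensor power of $N\otimes_kK$ is a direct sum of quotients of $S'$ by at most $n$ of the variables, so it has positive depth. Thus $\otimes^{\mu-1}_SN$ is torsion-free. Now let $R$ be the localization of $S[z_1,\dots,z_{d-1}]$ at the origin. By flatness, $N\otimes_SR$ is a non-free module whose $(\mu-1)$st tensor power is torsion-free. So every bound for $R$ is at least $\mu$.
\end{example}

\appendix

\section{Primes of small height}

This appendix supplies the two propositions used in the case $s=0$ of the proof of Theorem \ref{thm:uniform}.

\begin{lemma}\label{lem:rows}
Let $T$ be a local ring and let $L$ be a finitely generated $T$-module with no nonzero free summand. Let $0\to\Omega\to T^\nu\to L\to0$ be exact. Then the restrictions to $\Omega$ of the $\nu$ coordinate functions minimally generate a submodule of $\Omega^*$.
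\end{lemma}

\begin{proof}
Otherwise one of them is a linear combination of the others. This gives a surjection $T^\nu\to T$ that vanishes on $\Omega$, and hence a surjection $L\to T$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $R$ be a one-dimensional local domain of multiplicity $\mu$, and let $M$ be a finitely generated $R$-module. If $\otimes^n_RM$ is torsion-free for some $n\ge\mu^2$, then $M$ is free.
\end{proposition}

\begin{proof}
If $M$ is not free, we may pass to a summand and assume that $M$ is nonzero and has no nonzero free summand. Put $\nu=\nu(M)$ and $r=\rank M$. By \eqref{eq:gens}, a finitely generated torsion-free module of rank $\rho$ is generated by $\mu\rho$ elements. Lemma \ref{lem:rows} therefore gives $\nu\le\mu(\nu-r)$. Applying the same bound to $\otimes^n_RM$, we get
\[
\nu^n\le\mu r^n\le\mu(1-1/\mu)^n\nu^n\le\mu\exp(-\mu)\,\nu^n<\nu^n,
\]
which is absurd.
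\end{proof}

\begin{chunk}\textbf{Degrees of maps.}\label{ch:deg}
For a homomorphism $\varphi$ whose kernel and cokernel have finite length, put $\deg\varphi=\ell(\coker\varphi)-\ell(\ker\varphi)$. The degree is additive under composition. We use two facts from \cite[Lemmas A.2.6 and A.2.7]{Fu}.
\begin{enumerate}[\rm(i)]
\item Over a one-dimensional domain, a square matrix $\alpha$ with nonzero determinant has the same degree as multiplication by $\det\alpha$. If $\alpha$ has size $r$, it follows that $\deg\alpha^{\otimes j}=jr^{j-1}\deg\alpha$.
\item Let $C$ be a finitely generated module over a local ring $R$, and let $x$ be a non-unit with $\ell(C/xC)$ finite. Then multiplication by $x$ on $C$ has degree $\sum_\fp\ell(C_\fp)\,\ell(R/(\fp,x))$. The sum is over the primes $\fp$ in the support of $C$ with $\dim R/\fp=1$.
\end{enumerate}
\end{chunk}

\begin{proposition}\label{prop:two}
Let $R$ be an excellent local domain of dimension two. There is an integer $b$ with the following property: if a finitely generated $R$-module $M$ is locally free on the punctured spectrum and $\otimes^n_RM$ is torsion-free for some $n\ge b$, then $M$ is free.
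\end{proposition}

\begin{proof}
Let $u,v$ be a system of parameters of $(R,\fm)$. Put $R'=R[t]_{\fm R[t]}$, $x=u+tv$ and $T=R'/(x)$. Then $T$ is one-dimensional with parameter $v$. The ring $T[1/v]$ is a zero-dimensional localization of $R[1/v]$, so it is a field. By (\ref{ch:flat}) we may replace $R$ by $R'$, so that $T=R/(x)$.

Let $D$ be the integral closure of the image of $T$ in $T[1/v]$. It is finite over $T$, by excellence, and it is a principal ideal domain. The map $T\to D$ becomes bijective when $v$ is inverted. Hence there is a $T$-linear map $D\to T$ whose two compositions with $T\to D$ are multiplication by a power $a$ of $v$. It follows that, for every $T$-module $N$, the element $a$ kills the kernel and the cokernel of $N\to N\otimes_TD$. Below, $\kappa_1,\kappa_2,\dots$ are positive constants that depend only on these data.

Suppose that $M$ is non-free and locally free on the punctured spectrum, and that $\otimes^n_RM$ is torsion-free, where $n\ge2$. We shall bound $n$. Dividing $M$ by its torsion submodule does not change $\otimes^n_RM$. Hence it changes neither $\nu(M)$ nor the rank $r$ of $M$, and we may assume that $M$ is torsion-free. Write
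\[
M/xM=L\oplus T^g,
\]
where $L$ has no nonzero free summand. Put $\nu=\nu(L)$ and $\rho=r-g$. Then $\rho$ is the dimension of the vector space $L[1/v]$, and $\nu-\rho=\nu(M)-r>0$. Fix a map $\varphi\colon T^\rho\to L$ that becomes bijective when $v$ is inverted.

\smallskip
\noindent{\sc Step 1:} $\nu\le\kappa_1(\nu-\rho)$.
\smallskip

Let $\Omega\subseteq R^{\nu(M)}$ be the first syzygy of $M$. It has rank $\nu-\rho$. Since $R$ is excellent, the ring $\overline R=R_u\cap R_v$ is finite over $R$, and $\overline R/R$ has finite length. Let $\fc$ be the annihilator of $\overline R/R$. The module $\overline\Omega=\Omega_u\cap\Omega_v$ is finitely generated and has depth two, so $\nu(\overline\Omega)\le\mu(R)(\nu-\rho)$. As $M$ is torsion-free, we have $\fc\overline\Omega\subseteq\Omega\subseteq\overline\Omega$. Consequently
\[
\nu(\Omega)\le\bigl(\nu(\fc)+\ell(R/\fc)\bigr)\,\mu(R)\,(\nu-\rho).
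\]
The first syzygy of $L$ over $T$ is a quotient of $\Omega$, so its dual embeds in $T^{\nu(\Omega)}$. Lemma \ref{lem:rows} and \eqref{eq:gens} give $\nu\le c(T)\nu(\Omega)$, as required.

\smallskip
\noindent{\sc Step 2:} $\deg\varphi^{\otimes n}=n\rho^{n-1}\deg\varphi$.
\smallskip

Put $\psi=\varphi\oplus\mathrm{id}\colon T^r\to M/xM$, and lift it to $\Psi\colon R^r\to M$. By Nakayama's lemma, $\Psi$ is bijective at the unique height-one prime containing $x$. Hence each $\Psi^{\otimes j}$ is injective, and its cokernel $C_j$ has $\ell(C_j/xC_j)<\infty$. If $\otimes^j_RM$ is torsion-free, the snake lemma shows that $\deg\psi^{\otimes j}$ is the degree of multiplication by $x$ on $C_j$. At each height-one prime $\fp$ the module $M$ is free, so $\ell((C_j)_\fp)=jr^{j-1}\ell((C_1)_\fp)$ by (\ref{ch:deg})(i). Now (\ref{ch:deg})(ii) gives
\begin{equation}\label{eq:deg}
\deg\psi^{\otimes j}=jr^{j-1}\deg\psi\quad\text{whenever $\otimes^j_RM$ is torsion-free.}
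\end{equation}
If $g=0$, this completes the step.

Assume $g\ge1$, and choose $w\in M$ lifting a basis element of $T^g$. For $j\le n$, the map $\otimes^j_RM\to\otimes^n_RM$ given by $\xi\mapsto\xi\otimes w^{\otimes(n-j)}$ is injective modulo $x$. It kills the torsion submodule $E$ of $\otimes^j_RM$. Therefore $E\subseteq x(\otimes^j_RM)$, so $E=xE$ and $E=0$. Thus \eqref{eq:deg} holds for all $j\le n$. We also have
\[
\deg\psi^{\otimes j}=\sum_{i=1}^j\binom jig^{j-i}\deg\varphi^{\otimes i}
\qquad\text{and}\qquad
jr^{j-1}=\sum_{i=1}^j\binom jig^{j-i}\,i\rho^{i-1}.
\]
Induction on $j$ now gives $\deg\varphi^{\otimes j}=j\rho^{j-1}\deg\varphi$ for $j\le n$.

\smallskip
\noindent{\sc Step 3:} $\nu^n\le\kappa_2\,n\nu\rho^{n-1}$.
\smallskip

Write $L\otimes_TD=D^\rho\oplus Z$, where $Z$ has finite length. In the expansion of the $j$th tensor power of this module over $D$, the summands with at most one factor $Z$ add up to
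\[
Y_j=D^{\rho^j}\oplus Z^{\oplus j\rho^{j-1}}.
\]
Let $\theta_j\colon\otimes^j_TL\to Y_j$ be the natural map followed by the projection. The composition $\theta_j\varphi^{\otimes j}$ factors as
\[
T^{\rho^j}\to D^{\rho^j}\to Y_j.
\]
We measure all lengths over $T$. The first map has degree $\rho^j\delta$, where $\delta$ is the degree of $T\to D$. The component of the second map in $D^{\rho^j}$ is $\alpha^{\otimes j}$, where $\alpha\colon D^\rho\to D^\rho$ is induced by $\varphi$. So the second map has degree $j\rho^{j-1}\lambda$, where $\lambda=\deg\alpha+\ell(Z)$. Hence
\[
\deg\theta_j+\deg\varphi^{\otimes j}=\rho^j\delta+j\rho^{j-1}\lambda.
\]
Combining the cases $j=1$ and $j=n$ with Step 2, we get
\begin{equation}\label{eq:ker}
\ell(\ker\theta_n)=\ell(\coker\theta_n)-n\rho^{n-1}\deg\theta_1+(n-1)\rho^n\delta.
\end{equation}

The $D$-module $Z$ is generated by $\nu$ elements, and $\rho\le\nu$. Thus, as a $T$-module, $Y_n$ satisfies $\nu(Y_n)\le\kappa_3\,n\nu\rho^{n-1}$. The element $a$ kills $\coker\theta_n$ and $\ker\theta_1$. Using \eqref{eq:gens}, we find
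\[
\ell(\coker\theta_n)\le\ell(T/(a))\,\nu(Y_n)\qquad\text{and}\qquad-\deg\theta_1\le\ell(T/(a))\,c(T)\,\nu.
\]
So \eqref{eq:ker} gives $\ell(\ker\theta_n)\le\kappa_4\,n\nu\rho^{n-1}$. The image of $\theta_n$ is generated by $c(T)\nu(Y_n)$ elements, again by \eqref{eq:gens}. Therefore
\[
\nu^n=\nu(\otimes^n_TL)\le\ell(\ker\theta_n)+c(T)\nu(Y_n)\le\kappa_2\,n\nu\rho^{n-1}.
\]

\smallskip
We may take $\kappa_1>1$. Steps 1 and 3 then give $1\le\kappa_2\,n(1-1/\kappa_1)^{n-1}$. This inequality fails for all $n$ beyond a bound that depends only on $R$.
\end{proof}

\end{document}
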